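\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pern}{{\rm Per}_n}
\newcommand{\perti}{\widetilde{\rm Per}_n}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\T}{\mathbb{T}}

\title[Lifting the Bowen measure]{Lifting the Bowen measure: a proof by finite partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sambarino and V\'asquez gave conditions under which an extension of an
expansive homeomorphism with specification has a unique measure of maximal
entropy, which is a limit of measures on periodic orbits. We give a short
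proof of their theorem. The Ledrappier--Walters formula and Bowen's
inequality for factor maps are replaced by one count of the atoms of a
finite partition.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For a continuous map $f$ of a compact metric space $X$, topological and
metric entropy are related by the variational principle
$$h_{top}(f)=\sup_{\rho\in M(X,f)}h_\rho(f),$$
where $M(X,f)$ denotes the set of $f$-invariant Borel probabilities. One
would like to know when exactly one measure attains the supremum, and how
to find it.

Bowen \cite{Bo71a,Bo74} answered both questions for expansive
homeomorphisms with specification: there is exactly one such measure
$\mu$, and the periodic points are equidistributed with respect to it.
Motivated by derived from Anosov diffeomorphisms, Sambarino and V\'asquez
\cite{SV} carried this over to a homeomorphism $g$ that is semiconjugate
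to such an $f$ by a map $\pi$. Their essential assumptions are that every
fibre of $\pi$ has zero entropy and that $\mu$-almost every fibre is a
point. Buzzi and Fisher \cite{BF} treated Ma\~n\'e's examples
independently, and a joint paper \cite{BFSV} followed. The same scheme is
used in \cite{Ur,AC}, and more recently in \cite{PRV}.

The shortest proof we know of has two steps: a maximizing measure of $g$
projects to $\mu$, and $\mu$ has only one lift. The second step is easy.
The first is obtained by quoting the formula of Ledrappier and Walters
\cite{LW},
\begin{equation}\label{eq:LW}
\sup_{\pi_*\eta=\rho}h_\eta(g)=h_\rho(f)+\int h_{top}(g,\pi^{-1}(x))\,d\rho(x),
\end{equation}
which in \cite{SV,BF} is accompanied by Bowen's inequality for factor maps
\cite{Bo71b}. Thus the difficulty lies in \eqref{eq:LW}. The usual route
to it goes through conditional measures on the fibres and the
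Abramov--Rokhlin formula, and requires the measurability of the fibre
entropy; see \cite{LW,DS}.

In this note we keep the two steps and remove all of this machinery. The
idea is as follows. Take a partition into disjoint compact sets and a
remainder of small measure. The itinerary of a point $y$ up to time $n$ is
determined by three pieces of data:
\begin{enumerate}
\item[(a)] the list of all itineraries that occur in the fibre of $y$;
\item[(b)] the times at which $y$ visits the remainder;
\item[(c)] the position of the itinerary of $y$ among those on the list
that are compatible with (b).
\end{enumerate}
The first is a finite-valued function of $\pi(y)$, so its cost is bounded
by the entropy of $f$. The second is cheap because the remainder is small.
The third is cheap because the competing itineraries belong to separated
points of one fibre. Besides Bowen's theorem, which defines $\mu$, the
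resulting proof uses only the elementary rules for the entropy of finite
partitions and bounded convergence. The variational principle serves only
to call the maximal entropy $h_{top}(g)$.

Several ingredients are borrowed. The statement of
Lemma~\ref{le:entropy} is a special case of \eqref{eq:LW}; what we offer
is its proof. The partition into compact sets and a remainder comes from
Misiurewicz's proof of the variational principle \cite{Mi}. Recording the
exceptional times is the device in Fano's inequality
\cite[\S2.10]{CT}, and comparing partitions for a power of the map is
classical (see for instance \cite{Bo72}). Identity \eqref{eq:closed} is
the saturation lemma of \cite{SV} for closed sets, and uniqueness of the
lift is also the argument of \cite{BF,AC}. We prove both lemmas in full.

\section{Statements}\label{sec:statements}

Throughout, $f:X\to X$ is an expansive homeomorphism of a compact metric
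space, with Bowen's specification property. The set
$\pern(f)=\{x:f^n(x)=x\}$ is finite, and nonempty for large $n$. For such
$n$ put
$$\mu_n:=\frac1{|\pern(f)|}\sum_{p\in\pern(f)}\delta_p.$$
Bowen's theorem (\cite{Bo71a,Bo74}; see also \cite[\S20.1]{KH}) says that
\emph{$\mu_n$ converges in the weak$^*$ topology to an ergodic measure
$\mu\in M(X,f)$, and $h_\rho(f)<h_\mu(f)=h_{top}(f)$ for every
$\rho\in M(X,f)$ other than $\mu$.}

Let $g:Y\to Y$ be a homeomorphism of a compact metric space, and let
$\pi:Y\to X$ be a continuous surjection with $f\circ\pi=\pi\circ g$. In
\cite{SV} one has $Y=X$, and the fibres of $\pi$ are called classes.

A subset of $Y$ is $(n,\epsilon)$-separated if any two distinct points
$y,y'$ of it satisfy $\dist(g^j(y),g^j(y'))>\epsilon$ for some
$0\le j<n$. For compact $K\subset Y$, let $E_K(n,\epsilon)$ be the largest
cardinality of such a subset of $K$, and set
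$$h_{top}(g,K):=\sup_{\epsilon>0}\ \limsup_{n\to\infty}\frac1n\log E_K(n,\epsilon).$$
The conditions of Sambarino and V\'asquez are the following.

\begin{itemize}
\item[(H1)] $h_{top}(g,\pi^{-1}(x))=0$ for every $x\in X$.
\item[(H2)] The fibre over each periodic point of $f$ contains a periodic
point of $g$ with the same period.
\item[(H3)] The fibre $\pi^{-1}(x)$ is a single point for $\mu$-almost
every $x$.
\end{itemize}

Under (H2), choose above each periodic orbit of $f$ one periodic orbit of
$g$ with the same period. Let $\perti(g)$ consist of the points of the
chosen orbits that are fixed by $g^n$. Then $\pi$ maps $\perti(g)$
bijectively onto $\pern(f)$, so the measures
\begin{equation}\label{eq:nun}
\nu_n:=\frac1{|\perti(g)|}\sum_{y\in\perti(g)}\delta_y
\end{equation}
satisfy $\pi_*\nu_n=\mu_n$. This is their only property that matters.

\begin{maintheorem}\label{teo:main}
Assume {\rm (H1)} and {\rm (H3)}, and let $\nu_n$ be any Borel
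probabilities on $Y$ with $\pi_*\nu_n=\mu_n$. Then the weak$^*$ limit
$$\nu=\lim_{n\to\infty}\nu_n$$
exists. It is $g$-invariant and ergodic, and it is the unique measure of
maximal entropy of $g$. In particular, if {\rm (H2)} also holds, this is
true of the measures \eqref{eq:nun}.
\end{maintheorem}

\noindent{\bf Remark.} Measures $\nu_n$ as in the theorem always exist:
put any probability on each fibre $\pi^{-1}(p)$, $p\in\pern(f)$, and
average. So Theorem~\ref{teo:main} contains the main theorem of \cite{SV},
as well as the variant without (H2) given there. The measures $\nu_n$ need
not be invariant.

\section{Proof of Theorem~\ref{teo:main}}\label{sec:proof}

By a \emph{lift} of $\mu$ we mean a Borel probability $\lambda$ on $Y$,
invariant or not, with $\pi_*\lambda=\mu$. The first lemma uses only (H3),
and the second only (H1).

\begin{lema}\label{le:lift}
The measure $\mu$ has exactly one lift $\nu$. It is the limit of $\nu_n$,
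and it is $g$-invariant and ergodic.
\end{lema}

\begin{proof}
Let $\lambda$ be a lift and let $C\subset Y$ be closed, so that $\pi(C)$
is compact. The set $\pi^{-1}(\pi(C))\setminus C$ lies in fibres with more
than one point, so it is $\lambda$-null by (H3). Hence
\begin{equation}\label{eq:closed}
\lambda(C)=\mu(\pi(C)).
\end{equation}
Closed sets determine a Borel probability, so there is at most one lift.

Every accumulation point of $\nu_n$ is a lift, since $\pi_*$ is
continuous. By compactness, a lift $\nu$ exists and $\nu_n\to\nu$. The
measure $g_*\nu$ is also a lift, so $g_*\nu=\nu$. Finally, let $A$ be a
$g$-invariant Borel set with $\nu(A)>0$, and let
$\nu_A=\nu(\,\cdot\cap A)/\nu(A)$. Then $\pi_*\nu_A$ is $f$-invariant and
absolutely continuous with respect to the ergodic measure $\mu$, so it
equals $\mu$. Thus $\nu_A=\nu$, that is, $\nu(A)=1$.
\end{proof}

For a map $T$ preserving a probability $\eta$ and a finite partition
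$\alpha$, write $\alpha^n=\bigvee_{j=0}^{n-1}T^{-j}\alpha$. Empty atoms
are discarded. We use these elementary rules for finite partitions
\cite[Chapter~4]{Wa}:
\begin{itemize}
\item[(E1)] $H_\eta(\alpha|\beta)\le\sum_{B\in\beta}\eta(B)
\log|\{A\in\alpha:A\cap B\ne\emptyset\}|$;
\item[(E2)] $H_\eta(\alpha|\gamma)\le H_\eta(\beta)+H_\eta(\alpha|\beta\vee\gamma)$
and $H_\eta(\beta^n)\le nH_\eta(\beta)$;
\item[(E3)] $h_\eta(T,\alpha)\le h_\eta(T,\beta)+H_\eta(\alpha|\beta)$;
\item[(E4)] $h_\eta(T^n,\alpha^n)=n\,h_\eta(T,\alpha)$ and
$h_\eta(T^n)=n\,h_\eta(T)$.
\end{itemize}

\begin{lema}\label{le:entropy}
If $\eta\in M(Y,g)$ and $\rho=\pi_*\eta$, then $h_\eta(g)=h_\rho(f)$.
\end{lema}

\begin{proof}
Pulling back partitions by $\pi$ gives $h_\eta(g)\ge h_\rho(f)$. For the
converse, fix a Borel partition $\cP=\{P_1,\dots,P_k\}$ of $Y$. By
regularity, choose compact sets $K_i\subset P_i$ so that the open set
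$K_0=Y\setminus(K_1\cup\dots\cup K_k)$ has measure $t=\eta(K_0)$ as small
as we wish. Choose $\epsilon>0$ smaller than the distance between any two
of $K_1,\dots,K_k$, and put
$$\cK=\{K_0,K_1,\dots,K_k\},\qquad \cS=\{K_0,\,Y\setminus K_0\}.$$
By (E1) and (E3),
\begin{equation}\label{eq:PK}
h_\eta(g,\cP)\le h_\eta(g,\cK)+t\log k.
\end{equation}

\emph{Two points in the same atom of $\cS^n$ but in different atoms of
$\cK^n$ are $(n,\epsilon)$-separated.} Indeed, at some time $j<n$ their
iterates lie in different elements of $\cK$. Neither element is $K_0$,
because the two points visit $K_0$ at the same times.

Each atom $A$ of $\cK^n$ is a finite intersection of open and closed sets,
so it is $\sigma$-compact and $\pi(A)$ is Borel. Let $\cQ_n$ be the finite
partition of $X$ generated by the sets $\pi(A)$. Thus fibres over the same
atom of $\cQ_n$ meet exactly the same atoms of $\cK^n$. The function
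$$N_n(x):=\max_{S\in\cS^n}
\big|\{A\in\cK^n: A\subset S,\ A\cap\pi^{-1}(x)\neq\emptyset\}\big|$$
is therefore constant on each $Q\in\cQ_n$, and its value there bounds the
number of atoms of $\cK^n$ that meet $S\cap\pi^{-1}(Q)$, for any
$S\in\cS^n$. By (E2) and (E1),
\begin{align*}
H_\eta(\cK^n|\pi^{-1}\cQ_n)
&\le H_\eta(\cS^n)+H_\eta(\cK^n|\cS^n\vee\pi^{-1}\cQ_n)\\
&\le nH_\eta(\cS)+\int\log N_n\,d\rho .
\end{align*}
Also $h_\eta(g^n,\pi^{-1}\cQ_n)=h_\rho(f^n,\cQ_n)\le n\,h_\rho(f)$.
Applying (E3) to $g^n$ and the partitions $\cK^n$ and $\pi^{-1}\cQ_n$, and
dividing by $n$, we get
\begin{equation}\label{eq:key}
h_\eta(g,\cK)=\frac1n\,h_\eta(g^n,\cK^n)
\le h_\rho(f)+H_\eta(\cS)+\int\frac1n\log N_n\,d\rho .
\end{equation}

Pick one point of $\pi^{-1}(x)$ in each of the atoms counted by $N_n(x)$.
The statement in italics shows that
$$1\le N_n(x)\le E_{\pi^{-1}(x)}(n,\epsilon).$$
By (H1), the integrand in \eqref{eq:key} tends to $0$ at every point. It
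is bounded by $\log(k+1)$, so the integral tends to $0$ as $n\to\infty$.
Together with \eqref{eq:PK}, this gives
$$h_\eta(g,\cP)\le h_\rho(f)-t\log t-(1-t)\log(1-t)+t\log k .$$
Let $t\to0$ and take the supremum over $\cP$.
\end{proof}

We can now conclude. By Lemma~\ref{le:lift}, $\nu_n$ converges to the
ergodic invariant measure $\nu$. If $\eta\in M(Y,g)$ differs from $\nu$,
the same lemma gives $\pi_*\eta\ne\mu$. Lemma~\ref{le:entropy} and Bowen's
theorem then yield
$$h_\eta(g)=h_{\pi_*\eta}(f)<h_\mu(f)=h_\nu(g).$$
So $\nu$ is the only measure that maximizes the entropy of $g$, and
$h_\nu(g)=h_{top}(g)$ by the variational principle.
Theorem~\ref{teo:main} is proved. \qed

\medskip
\noindent{\bf Remark.} The proof of Lemma~\ref{le:entropy} works for any
factor map between continuous maps of compact metric spaces. Without (H1),
Fatou's lemma applied to \eqref{eq:key} gives
$h_\eta(g)\le h_\rho(f)+\int u\,d\rho$ for every Borel function $u$ with
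$u(x)\ge h_{top}(g,\pi^{-1}(x))$. The upper bound in \eqref{eq:LW} is thus
reproved rather than assumed.

\section{Examples}\label{sec:example}

In the first two examples, $f$ is the Anosov automorphism of $X=\T^2$
given by $L=-\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$,
and $\mu$ is Lebesgue measure.

\subsection*{Example 1: A blow-up where (H2) fails}
Obtain $Y$ from $\T^2$ by replacing the origin with the circle of unit
vectors, and let $\pi$ collapse this circle. Then $f$ lifts to a
homeomorphism $g$, which acts on the circle by $v\mapsto Lv/\|Lv\|$. The
circle is the only nontrivial fibre, and circle homeomorphisms have zero
entropy, so (H1) and (H3) hold. Since $L$ has no positive eigenvalue, $g$
fixes no point of the circle, and (H2) fails. Theorem~\ref{teo:main}
applies all the same, with any point of the circle standing for the origin
in $\nu_n$.

\subsection*{Example 2: Neither (H1) nor (H3) can be dropped}
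Let $Y$ be the disjoint union of two copies of $\T^2$, and let $g$ act as
$f$ on each. Then $g$ has two ergodic measures of maximal entropy. If
$\pi$ is the identity on both copies, (H1) holds. If $\pi$ is the identity
on one copy and sends the other to the origin, (H3) holds.

\subsection*{Example 3: Derived from Anosov diffeomorphisms}
For Ma\~n\'e's examples, the fibres are central arcs whose iterates have
bounded length, and Lebesgue almost every fibre is a point \cite{BF,SV}.
This gives (H1) and (H3), so Theorem~\ref{teo:main} applies. Examples with
two-dimensional centre are discussed in \cite{SV,BFSV}.

\end{document}
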